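# The Deligne–Simpson problem for even orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Deligne–Simpson problem will be solved for $\mathrm O_{2n}(\mathbb C)$, for any number of generic semisimple classes with arbitrary Levi centralisers. An irreducible solution exists exactly when one exists in $\mathrm{GL}_{2n}(\mathbb C)$ and the expected dimension is nonnegative, with three exceptions up to middle convolution. Two exceptions occur in $\mathrm O_6$ and the third in $\mathrm O_{22}$.

## 1. Introduction

Boalch's Riemann–Hilbert correspondence [B] describes tame connections on the sphere by quasi-Hamiltonian quotients $(\widehat{\mathcal C}_1\circledast\cdots\circledast\widehat{\mathcal C}_k)/\!\!/G$. One would like to know which of these spaces contain an irreducible local system. This is the Deligne–Simpson problem.

For $\mathrm{GL}_n$ it was studied by Simpson [S1] and Katz [Kz], and solved for generic eigenvalues by Kostov [Ko]. The full answer is due to Crawley-Boevey–Shaw [CBS], Crawley-Boevey–Hubery [CBH] and Shu [Sh].

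For other groups the tame problem is largely open (see [H, §6], and [KW] for the irregular isoclinic case). Dettweiler–Reiter [DR] found middle convolutions preserving self-duality, and Bogner–Reiter [BR] classified the rigid case for $\mathrm{Sp}_4$. Closest to this article, Simpson [S2] and Lennen [L] studied the numerical data of orthogonal and symplectic character varieties, leaving their nonemptiness undecided. The even orthogonal groups have a particular difficulty: the determinant of a Higgs field must be the square of its Pfaffian, so the conditions on spectral curves are nonlinear.

### Statement of results

Let $n\ge2$. A *type* consists of integers $m_{ij},z_i\ge0$, for $1\le i\le k$ and $j\ge1$, with $z_i+\sum_jm_{ij}=n$ for each $i$. Let $C_i\subset \mathrm O_{2n}(\mathbb C)$ be the semisimple class with eigenvalues $\xi_{ij}^{\pm1}$ of multiplicity $m_{ij}$, and $1$ of multiplicity $2z_i$. Its centraliser in $\mathrm{SO}_{2n}$ is $\prod_j\mathrm{GL}_{m_{ij}}\times\mathrm{SO}_{2z_i}$, an arbitrary Levi subgroup. We write the class as $(m_{i1},m_{i2},\dots;z_i)$, omitting $z_i$ if it is zero.

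The pairs $b=(i,j)$ are called *blocks*. The eigenvalues are *generic* if the $\xi_b$ are algebraically independent. The answer is then the same on a dense Zariski open set of eigenvalues. A *solution* is a tuple $g_i\in C_i$ with $g_1\cdots g_k=1$, and it is *irreducible* if it acts irreducibly on $\mathbb C^{2n}$. Put

$$2p=\sum\dim C_i-2\dim \mathrm O_{2n},\qquad M=(k-2)n-\sum z_i,\qquad \kappa_i=\max_j m_{ij}-2z_i .$$

For a *Katz move*, choose one block (possibly empty) in each of two classes, of sizes $m,m'$. Set $c=2n(k-2)-m-m'-2\sum z_i$, summing over the other classes. Then add $c$ to $n$, $m$, $m'$ and each of those $z_i$. This preserves $p$ and $M$.

A type is *reduced* if $\sum_{i\in J}\kappa_i\le 2M$ whenever $|J|\in\{0,2,3\}$. It is *admissible* if it is related to a reduced type by Katz moves. It is *exceptional* if, up to Katz moves, reordering and trivial classes, it is one of

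$$\begin{aligned}
\mathrm E_1&:\ (3),(3),(3),(1,1,1) &&\text{in }\mathrm O_6,\\
\mathrm E_2&:\ (3),(3),(3),(1,1;1) &&\text{in }\mathrm O_6,\\
\mathrm E_3&:\ (11),(7;4),(3,3,3;2) &&\text{in }\mathrm O_{22}.
\end{aligned}$$

**Theorem A.** *For generic eigenvalues the following are equivalent.*

1. *There is an irreducible solution in $\mathrm O_{2n}(\mathbb C)$.*
2. *There is an irreducible solution in the corresponding classes of $\mathrm{GL}_{2n}(\mathbb C)$, $p\ge0$, and the type is not exceptional.*
3. *The type is admissible and not exceptional, $p\ge0$, and if $p=M=0$ then the numbers $m_{ij},2z_i$ have no common factor.*

Condition 3 is tested by applying Katz moves with $c<0$ for as long as possible. If all $z_i$ vanish there is no such move, which gives the following.

**Corollary B.** *Suppose all $z_i=0$. For generic eigenvalues there is an irreducible solution if and only if*
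$$\sum_{i,j}m_{ij}^2\le(k-2)n(2n-1),\qquad \sum_i\max_jm_{ij}\le2n(k-2),$$
*and the type is not $\mathrm E_1$.*

The Riemann–Hilbert correspondence then gives a statement for all eigenvalues.

**Corollary C.** *If the type satisfies Theorem A, the space $(\widehat{\mathcal C}_1\circledast\cdots\circledast\widehat{\mathcal C}_k)/\!\!/\mathrm{SO}_{2n}$ of Section 4 is nonempty for every value of the $\xi_b$.*

The idea is to write the vector of multiplicities as $\beta+\bar\beta$, with $\beta$ a Kac–Moody root. For special eigenvalues this gives a solution in $\mathrm{GL}_n\subset\mathrm{SO}_{2n}$. It deforms to an irreducible orthogonal solution if a certain index $h(\beta)$ is positive.

Section 2 sets up the root system, Section 3 studies these "halves" $\beta$, and Section 4 deforms them. Section 5 constructs halves by induction and Section 6 treats the exceptions. Two elementary computations are left to the appendix.

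## 2. Basic definitions

### The lattice

Adding trivial classes, assume $k\ge3$. Let $Q$ be the lattice of finitely supported integer arrays $x=(x_{ij})$, $1\le i\le k$, $j\in\mathbb Z$, whose row sum $\operatorname{rk}x$ is independent of $i$. Set
$$x\cdot y=(k-2)\operatorname{rk}x\operatorname{rk}y-\sum x_{ij}y_{ij}.$$
Once each row is ordered, this is the root lattice of a star-shaped graph, with the negative of the Cartan form. Roots of positive rank have nonnegative entries. The roots of rank zero are the differences $\varepsilon_{ij}-\varepsilon_{ij'}$ of coordinate vectors.

A *line* is a nonnegative vector $r$ of rank one. The Weyl group is generated by permutations within rows and the reflections $s_r(x)=x+(x\cdot r)r$. A nonzero nonnegative $x$ is *fundamental* if $x\cdot r\ge0$ for all lines, and it is then an imaginary root. If $x$ is a root, $v\ne-x$ is a real root and $x\cdot v>0$, then $x+v$ is a root. See [Kac, Chs. 3, 5].

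Treating the rank as an independent coordinate embeds $Q$ in a Lorentzian space. Call $x$ *future* if $x^2\ge0$ and $\operatorname{rk}x>0$. Future vectors satisfy $x\cdot y\ge\sqrt{x^2y^2}$, and are orthogonal only if they are isotropic and proportional. Projecting onto $v^\perp$ gives:

**(L)** If $v$ is future and $0\le v\cdot A\le v^2$, then $A\cdot(v-A)\ge0$. Equality forces $A\in\{0,v\}$, or else $v^2=0$ and $A\in\mathbb Rv$.

Define $\bar x_{ij}=x_{i,-j}$, and call $x$ *symmetric* if $\bar x=x$. Symmetric vectors pair evenly with each other. For a block $b=(i,j)$ put $u_b(x)=x_{ij}-x_{i,-j}$ and $\rho_b=\varepsilon_{ij}-\varepsilon_{i,-j}$. For a line put $t(r)=|u(r)|^2$, and let $Z$ be the line with $t=0$. Finally set $h(x)=\tfrac12(x\cdot\bar x-x\cdot Z)$. Then
$$x\cdot\bar x=x^2+|u(x)|^2,\qquad h(x+y)=h(x)+h(y)+x\cdot\bar y,\qquad h(r)=0. \tag{1}$$
If the line $r$ picks out the entry $\mu_i$ in row $i$ of $x$, then
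$$x^2=(\operatorname{rk}x)(x\cdot r)+\sum(\mu_i-x_{ij})x_{ij}. \tag{2}$$

A type is the symmetric vector $\alpha$ with $\alpha_{i,\pm j}=m_{ij}$ and $\alpha_{i0}=2z_i$. We have
$$h(\alpha)=2p,\qquad\alpha\cdot Z=2M,\qquad\alpha^2=4p+2M.$$
For any nonnegative symmetric $y$, the number $h(y)$ is likewise an expected dimension, so it is even. The type $\alpha$ is reduced exactly when $\alpha\cdot r\ge0$ for all lines with $t(r)\ne1$. For $t(r)\ge4$ this inequality is automatic.

### Background on $\mathrm{GL}_n$

Attach the eigenvalues $\xi_{ij},1,\xi_{ij}^{-1}$ to the positions $(i,j),(i,0),(i,-j)$. Call $x$ *compatible* if $\prod\xi_b^{u_b(x)}=1$, and let $\mathcal N$ be the monoid generated by the compatible positive roots. Let $\Sigma$ consist of the compatible positive roots $x$ with $1+x^2/2>\sum(1+x_l^2/2)$ for every nontrivial decomposition $x=\sum x_l$ into such roots. We use two known facts.

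**(F1)** An irreducible local system with the local monodromy classes given by $x$ exists if and only if $x\in\Sigma$ [CBS, CBH, Sh]. These local systems form a smooth space of dimension $x^2+2$. The additive analogue also holds [CB2].

**(F2)** Write $H^i(X)$ for the cohomology of the middle extension of $X$ to $\mathbb P^1$. If $X$ has semisimple local monodromy with multiplicities $x$, and the eigenvalues in each row are distinct, then $-\chi(X)=x\cdot Z$ and $-\chi(\Lambda^2X)=h(x)$. At an irreducible self-dual $X$, the self-dual locus has dimension $-\chi(\Lambda^2X)$ if $X$ is orthogonal, and $x^2+\chi(\Lambda^2X)$ if $X$ is symplectic.

A *splitting* of $v$ is an expression $v=x+x'$ with $x,x'\in\mathcal N\setminus0$. Its *value* is $x\cdot x'$. The next lemma follows [CB1, §5].

**Lemma 1.** *(a) If $0\ne v\in\mathcal N$ and all its splittings have value at least $2$, then $v\in\Sigma$. (b) If $v\in\Sigma$ is imaginary, then $v\cdot x\ge0$ for all $x\in\mathcal N$.*

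*Proof.* (a) The inequalities defining $\Sigma$ follow by summing $x_l\cdot(v-x_l)\ge2$. It remains to see that $v$ is a root. Suppose $v\cdot e<0$ for a simple root $e\ne v$. If $e$ were compatible, then $v-e\in\mathcal N$, giving a splitting of value at most $1$. So $e$ is not compatible, and we may reflect both $v$ and the eigenvalues. This process ends at a simple root or in the fundamental region, since a disconnected support would give a splitting of value $0$.

(b) Otherwise $v\cdot x<0$ for a real compatible root $x$, and $v=s_x(v)-(v\cdot x)x$ contradicts $v\in\Sigma$. ∎

### The Katz group

If $t(r)=2$ then $r\cdot\bar r=0$, and $s_rs_{\bar r}$ acts on types as a Katz move. Let $W^+$ be generated by these elements and the permutations of blocks within each class. It fixes $Z$, commutes with the bar, and acts on $u(x)$ by signed permutations.

It also preserves the positive symmetric roots. Indeed, one made negative by $s_rs_{\bar r}$ would be a multiple of $r+\bar r$, which has square $-4$. Call a symmetric future vector *nef* if it pairs nonnegatively with all positive symmetric roots.

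**Lemma 2.** *(a) If $v$ is nef, then $v\cdot x\ge0$ for every positive root $x$ with $|u(x)|^2\notin\{1,2\}$. (b) A nef root has a $W^+$-conjugate $v$ with $v\cdot r\ge0$ whenever $t(r)\ne1$. (c) An admissible type is a nef root.*

*Proof.* (a) Assume $x$ is real, not symmetric, and of positive rank, the other cases being clear. By (1), $x+\bar x$ is a root if $|u(x)|^2=3$ and is future if $|u(x)|^2\ge4$.

(b) Take a conjugate of minimal rank and use (a).

(c) Let $\alpha$ be reduced. If it is fundamental we are done. Otherwise the minimum of $\alpha\cdot r$ is $-e<0$, attained with $t(r)=1$, say through the largest block $m_{11}$ of the first class. (This is the overlapping case of [S2].) Reducedness gives $2z_i-e\ge\max_jm_{ij}$ for $i>1$, and $m_{11}-e=2M+2z_1$. So the largest entries of $s_r\alpha$ are $m_{11}$ and the $2z_i-e$, and $s_r\alpha$ is fundamental.

If $y$ is a root of rank at least $2$, then $s_ry$ has positive rank, so it is a sum of lines. Hence $\alpha\cdot y\ge0$. The only symmetric root of rank one is $Z$. ∎

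Call $r+\bar r$ a *triple* if $t(r)=3$. It is a symmetric real root.

**Lemma 3.** *Let $\alpha$ be reduced.*

*(a) It is the only reduced type in its orbit, up to permuting blocks.*

*(b) If $\alpha$ has no trivial class and the symmetric vector $v$ is supported in $\operatorname{supp}\alpha$, then $wv$ is supported in $\operatorname{supp}w\alpha$ for all $w\in W^+$.*

*(c) If $\tau$ is conjugate to a triple, there is a triple $\tau_0$ with $\alpha\cdot\tau\ge\alpha\cdot\tau_0$, where equality implies $\tau\in\operatorname{Stab}(\alpha)\tau_0$.*

*Proof.* Order the blocks decreasingly. On symmetric vectors $W^+$ is generated by adjacent transpositions of blocks and the Katz moves through two first blocks. These are reflections in vectors of square $-4$ with even nonnegative mutual products. So the action comes from a Kac–Moody Weyl group. Both $\alpha$ and the triples through first blocks are dominant. Parts (a) and (c) are then the usual properties of dominant vectors [Kac, 3.12].

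For (b), write $w$ as a product of simple reflections fixing $\alpha$, followed by simple reflections each adding a positive multiple of its root. Reflections of the second kind clearly preserve the assertion. A Katz move fixing $\alpha$ is supported in $\operatorname{supp}\alpha$, because $z_i=0$ in one of the other classes would violate an inequality with $t=3$. ∎

## 3. Halving a type

A *half* of $\alpha$ is a root $\beta$ with $\beta+\bar\beta=\alpha$. Put $a=u(\beta)$. Reflecting in the $\rho_b$, we always arrange that $a_b\ge0$. From (1),
$$4h(\beta)=2p-M+|a|^2,\qquad \beta^2=2\big(p-h(\beta)\big). \tag{3}$$
If $a_b\ge2$ then $\beta-\rho_b$ is again a half. This *lowering* replaces $a_b$ by $a_b-2$. It decreases $h$ and $\sum\lfloor a_b^2/4\rfloor$ by the same amount.

Suppose $|a|^2\ge3$ and let $g=\gcd(a_b)$. Choose $\xi^0$ generic subject to $\prod\xi_b^{a_b/g}$ being a primitive $g$-th root of unity. Then $x$ is compatible exactly when $u(x)=c(x)a$ for some $c(x)\in\mathbb Z$.

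The eigenvalues in each row are distinct unless $a=2e_b$, where $e_b$ is a coordinate vector. In this *degenerate* case $\xi^0_b=-1$. We then put $(i,j)$ just before $(i,-j)$, so that $-\rho_b$ is the positive root.

**Lemma 4.** *Let $\alpha$ be admissible with $p\ge0$. There is no nef root $y$ with $y^2=0$, $h(y)=-2$ and $\alpha\cdot y=2$.*

This is proved in the appendix.

**Proposition 5.** *Let $\alpha$ be admissible with $p\ge0$, and primitive if $\alpha^2=0$. Let $\beta$ be a half with $|a|^2\ge3$.*

*(a) We have $\beta=x+ly$ with $x\in\Sigma$ and $l\ge0$. If $l\ge1$, then $y\in\Sigma$ is nef and $x\cdot y=1$. If $l\ge2$ then $y^2=0$. In the degenerate case $l=0$.*

*(b) $h(\beta)\ge-1$.*

*(c) If $h(\beta)\ge1$ and $l\ge1$, then $h(y)\ge0$. If $h(\beta)=\beta^2=0$, then $l=0$.*

*Proof.* (a) By Lemma 2, $\alpha$ is nonnegative on $\mathcal N$. For compatible $v$, with $A=v+\bar v$ and $c=c(v)$,
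$$v\cdot(\beta-v)=\tfrac14A\cdot(\alpha-A)+\tfrac12c(c-1)|a|^2. \tag{4}$$
By (L) this is nonnegative if $0\le\alpha\cdot v\le\alpha\cdot\beta$. A nonzero $v\in\mathcal N$ with $A=0$ has $c<0$. So every splitting of $\beta$ has value at least $1$, and value $1$ forces one part to be symmetric.

If no splitting has value $1$, then $\beta\in\Sigma$. This is so in the degenerate case, where $\beta$ pairs evenly with symmetric vectors. Otherwise let $y$ be the symmetric part of a splitting of value $1$. Then $y$ is primitive, and $y^2=\frac12\alpha\cdot y-1$ is even, hence nonnegative.

*The vector $y$ is nef.* Suppose $y\cdot v\le-2$ for a positive symmetric root $v$. Then $y_1=y-v$ has $y_1^2\ge y^2+2$ and $y\cdot y_1>0$. So $y_1$ is future and $0\le\alpha\cdot y_1\le\alpha\cdot y$. But $y_1\cdot(\beta-y_1)\le-1$, contradicting (4).

*It lies in $\Sigma$.* A splitting $y=v+v'$ has value $\frac14A\cdot(2y-A)+\frac12c^2|a|^2$. By (L) and Lemma 2(a) this exceeds $1$ if $c\neq0$. If $c=0$ it is positive and even.

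*The remaining part lies in $\Sigma$.* Take $l=1$ if $y^2>0$, and otherwise take $l$ maximal with $x=\beta-ly\in\mathcal N$. Suppose $x=x_1+x_2$ has value at most $1$. As $y$ is nef we may assume $x_1\cdot y=1$ and $x_2\cdot y=0$. Then $x_2\cdot(\beta-x_2)=1$. By parity $x_1$ is not symmetric, so $x_2$ is. As above $x_2^2\ge0$. Hence $y^2=0$ and $x_2$ is a multiple of $y$, contradicting the choice of $l$. Lemma 1 gives $x\in\Sigma$.

(b), (c) Let $X$ be an irreducible local system given by $x$. In the degenerate case its Jordan blocks for the eigenvalue $-1$ have sizes $2,\dots,2,1,1$. Counting invariants gives
$$-\chi(\Lambda^2X)=h(\beta)-1. \tag{5}$$
The left side is at least $-2$, so $h(\beta)\ge-1$.

Otherwise $X$ is not self-dual, so $h(x)\ge0$ and $x\cdot Z\ge0$ by (F2). This settles $l=0$. For $l\ge1$, (F2) gives $h(y)\ge-2$, and (1) gives
$$h(\beta)=h(x)+l\big(1+h(y)\big).$$
If $h(y)\ge0$ then $h(\beta)\ge1$.

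If $h(y)=-2$, Lemma 4 gives $y^2\ge2$. Thus $l=1$, $\beta^2>0$ and $h(\beta)=h(x)-1\ge-1$. If moreover $h(\beta)\ge1$, then
$$(x+\bar x)^2=2x^2+4h(x)+2x\cdot Z\ge4 .$$
This is incompatible with $(x+\bar x)\cdot y=2$ and $y^2\ge2$. ∎

## 4. Quasi-Hamiltonian spaces

Let $\widehat{\mathcal C}_i$ be the space of pairs $(g,F)$, where $F$ is an isotropic flag with successive quotients of dimensions $m_{i1},m_{i2},\dots$ and $g\in\mathrm{SO}_{2n}$ preserves $F$. We require $g$ to act by $\xi_{ij}$ on the $j$-th quotient, and trivially on $F_{\max}^\perp/F_{\max}$.

By [B, Theorem B] this is a smooth quasi-Hamiltonian space with moment map $g$. It varies in a smooth family over all $\xi$, and equals $C_i$ when the eigenvalues are distinct.

**Proposition 6.** *In the setting of Proposition 5, suppose $h(\beta)\ge1$. Then there is an irreducible orthogonal solution for generic eigenvalues.*

*Proof.* **The starting point.** At $\xi^0$ choose a general irreducible $X$ given by $x$, and general irreducible $Y_1,\dots,Y_l$ given by $y$.

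None of them is self-dual. For $Y_\nu$, the self-dual loci have dimensions $h(y)$ and $y^2-h(y)$, and both are at most $y^2$. For $X$ only the degenerate case needs checking. By (5) the dimensions are then $h-1$ and $\beta^2-h+1$, where $h=h(\beta)$, and by (3) we have $\beta^2+2=2h+M-2$. Both dimensions are smaller than this unless $h=1$ and $M=0$. That would make $\alpha$ isotropic and divisible by $2$.

So the summands of the orthogonal local system
$$V=X\oplus X^\vee\oplus\bigoplus_\nu(Y_\nu\oplus Y_\nu^\vee)$$
are pairwise nonisomorphic. Its stabiliser is a torus $A$, with characters $\chi_0,\dots,\chi_l$ on $X,Y_1,\dots,Y_l$.

Lift $V$ to an $A$-fixed point $o$ of the fusion product of the $\widehat{\mathcal C}_i$. A choice is needed only in the degenerate case. There we use the Lagrangian $F_b$ in the generalised $(-1)$-eigenspace whose part in $X$ is $\ker(g_i+1)$. This part has dimension $m_b/2+1$.

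**The local model.** Near $o$, the logarithm of the moment map $\mu=\prod g_i$ is an ordinary moment map [AMM, §3]. Hence $d\mu_o$ has image $\mathfrak a^\perp$, and $S=\ker d\mu_o/\mathfrak g\cdot o$ is a symplectic $A$-module. The quadratic term of the $\mathfrak a$-component of $\log\mu$ on $\ker d\mu_o$ is the moment map $q$ of $S$.

As an $A$-module $S=\sum\mathfrak g/\mathfrak l_i-2\,\mathfrak g/\mathfrak a$, where $\mathfrak l_i$ is the Levi algebra of the $i$-th flag. So the weights $\pm2\chi_0$ have multiplicity $h(x)$, and the weights $\pm\chi_0\pm\chi_\nu$ have multiplicity $x\cdot y=1$.

If $l=0$, choose $v^0\in S$ supported on one dual pair of vectors of weights $\pm2\chi_0$. If $l\ge1$, choose it supported on all the weights $\pm\chi_0\pm\chi_\nu$. Take these coordinates nonzero, with $q(v^0)$ a nonzero multiple of $\chi_0$. The stabiliser of $v^0$ is finite, so $dq$ is surjective at $v^0$.

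**The deformation.** Now let $\xi$ vary. The locus $\log\mu\in\mathfrak a$ is smooth near $o$, with equivariant coordinates $(v,\xi)$, $v\in\ker d\mu_o$. On it
$$\log\mu=\ell(\xi)+q(v)+O\big(|v|^3+|v||\xi-\xi^0|\big).$$
The points with $v=0$ are fixed by $A$, so $\ell$ is found by taking determinants on $X$ and the $Y_\nu$. It is a nonzero multiple of $\chi_0\log\prod\xi_b^{a_b}$.

Choose $\eta^0$ with $d\ell(\eta^0)=-q(v^0)$. Substitute $(\epsilon v,\ \xi^0+\epsilon^2\eta)$ and divide by $\epsilon^2$. The implicit function theorem solves $\mu=1$, with $v$ near $v^0$, for all $(\epsilon,\eta)$ near $(0,\eta^0)$. We obtain solutions $V_\epsilon\to V$ with generic eigenvalues.

**Irreducibility.** Suppose the $V_\epsilon$ have proper invariant subspaces $U_\epsilon\ne0$. A subsequence converges to a sum $U$ of some of the summands of $V$, and $\operatorname{Hom}_{\pi_1}(U,V/U)=0$.

In the nondegenerate case $S=H^1(\Lambda^2V)\subset H^1(\pi_1,\Lambda^2V)$. Write $U_\epsilon$ as a graph over $U$. Invariance shows that the graph is of size $O(\epsilon)$, and that the component of $v^0$ in $H^1(\pi_1,\operatorname{Hom}(U,V/U))$ vanishes. But $v^0$ has a nonzero component leaving every proper nonempty set of summands.

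In the degenerate case $U$ is $X$ or $X^\vee$. Nearby invariant subspaces are unique, so $U_\epsilon=U_\epsilon^\perp$. The parity of the intersection of two Lagrangians is constant in families. So the multiplicity of $\xi_b$ on $U_\epsilon$ is congruent modulo $2$ to $\dim(U\cap F_b)=m_b/2\pm1$. The multiplicities of $U_\epsilon$ are therefore not symmetric. For generic eigenvalues this contradicts $\prod\det(g_i|U_\epsilon)=1$. ∎

## 5. Main induction

Call a half *good* if $h(\beta)\ge1$ and $\sum\lfloor a_b^2/4\rfloor\le3$. Say that a type has **property (G)** if either

- it has a good half with $\sum a_b\ge3$, or
- it has good halves with $a=2e_b$ for three different blocks $b$.

This property is invariant under $W^+$ and under adding trivial classes.

**Theorem 7.** *Every admissible nonexceptional type with $p\ge0$ has property (G).*

### Initial cases

*Rank four.* Let $n=2$ and $p\ge0$; admissibility is not needed here. Suppose $k_1$ classes are $(1,1)$ or $(1;1)$, and $k_2$ classes are $(2)$. Then $p=2k_1+k_2-6$. Put $a_b=2$ on $\max(0,3-k_1)$ of the classes $(2)$, and $a_b=0$ on the other such classes. Then $\beta$ has rank two and at least three nonscalar rows, so it is a root. It is good, with $\sum a_b\ge3$.

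*Rigid types.* In the table, a starred block has $a_b=2$ if it is even and $a_b=3$ if it is odd. All other blocks have $a_b\in\{0,1\}$. An exponent inside brackets repeats a block.

| $n$ | types |
|---|---|
| 3 | $(3),(1^3),(1^3)$; $\quad(3),(1^3),(1^2;1)$; $\quad(3),(1^2;1),(1^2;1)$; $\quad(3^*),(3),(3),(3),(3)$ |
| 4 | $(4^*),(2,2),(1^4)$; $\quad(4^*),(2,2),(1^3;1)$; $\quad(4^*),(4^*),(4),(2^*,2)$ |
| 5 | $(5),(1^5),(3;2)$; $\quad(5),(1^4;1),(3;2)$; $\quad(5^*),(5),(5),(3;2)$ |
| 6 | $(6^*),(3,3),(2^*,2,2)$ |
| 8 | $(8^*),(2^*,2,2,2),(5;3)$; $\quad(8^*),(4^*,4),(3,3;2)$ |

We will also need
$$(4^*),(4^*),(4),(1,1;2)\qquad\text{and}\qquad(12^*),(8^*;4),(4,3,3;2). \tag{6}$$
In each case, repeatedly reflecting $\beta$ in the line through its largest entries ends at a line. For example, the last half is $(7,5),(5,4,3),(2^5,1^2)$, and the successive ranks are $12,10,9,8,7,5,4,3,2,1$. So $\beta$ is a real root. As $p=0$, (3) gives $h(\beta)=1$, and (G) holds.

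*Isotropic types.* Let $\delta$ be $(1,1),(1;1),(1;1)$, or $(3),(1;2),(1;2),(1;2)$, or $Z$ plus a triple. Each is conjugate to the null root of $\widetilde E_6$ by at most one reflection in a line. The corresponding affine subsystem contains $\rho_b$ for every nonempty block. In the first two cases it also contains the half $\beta_0$ of $\delta$ with $a=(1,1,1,1)$.

Let $\alpha=l\delta$ be a type. For $l$ even use $\frac l2\delta+\rho_b$, and for $l$ odd use $\frac{l-1}2\delta+\beta_0$. These are real roots with $h=1$, so (G) holds.

*Exceptional types.* Take all $a_b=1$ on the nonempty blocks. The same reflections reduce $\beta$ to the null root of $\widetilde D_4$ for $\mathrm E_1,\mathrm E_2$, and of $\widetilde E_8$ for $\mathrm E_3$. So these types have a half with $\beta^2=h(\beta)=0$.

Call a type *basic* if it is in the table, is one of the $l\delta$, or is one of $\mathrm E_1,\mathrm E_2,\mathrm E_3$.

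### Removing a pair of lines

Let $\alpha$ be reduced, with no trivial class, $n\ge3$ and $p\ge0$. Order the blocks decreasingly, and order the classes so that $\kappa_1\ge\kappa_2\ge\cdots$. Put $t=\max(2,\#\{i:\kappa_i\ge0\})$. Let $r$ be the line through $(i,1)$ for $i\le t$ and through $(i,0)$ for $i>t$. Set
$$\sigma=r+\bar r,\qquad\alpha'=\alpha-\sigma,\qquad d=\alpha'\cdot r=\alpha\cdot r+4-t.$$
Then $\alpha'$ is a type, with invariants $n-1$, $p'=p+1-d$ and $M'=M+2-t$.

**Lemma 8.** *Suppose $\alpha$ is not basic. Then $\alpha^2>0$, $p'\ge0$ and $d\ge1$, with $t=3$ if $d=1$. If $n\ge4$, then $\alpha'$ is admissible.*

*Proof.* If $\kappa_2\ge0$, identity (2) gives
$$4p=2n(d-2)+\sum_{i\le t}\Big(2z_i+\sum_{j\in\mathbb Z}(m_{i1}-\alpha_{ij})\alpha_{ij}\Big)+2\sum_{i>t}\sum_jm_{ij}(2z_i-1-m_{ij}). \tag{7}$$
If $\kappa_2=-e<0$, apply (2) to the line through $(1,1)$ and all the other $(i,0)$. This gives
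$$\begin{aligned}4p={}&2n(d-2)+2(e-1)M+2z_1(\kappa_1+e)\\&+2\sum_jm_{1j}(m_{11}-m_{1j})+2\sum_{i\ge2}\sum_jm_{ij}(2z_i-e-m_{ij}).\end{aligned} \tag{8}$$
In both formulae every term after the first is nonnegative. So $2p\ge n(d-2)$. It follows that $p'\ge0$ unless $d=2$ and $p=0$. In that case $\alpha$ is basic, as the appendix shows.

For $t=2$ we have $d\ge2$, and for $t=3$ we have $d\ge1$. For $t\ge5$ we have $d\ge(t-4)(n-1)\ge2$. For $t=4$,
$$d=\sum_{i\le4}(n-m_{i1})+2\sum_{i>4}(n-z_i),$$
and the values $d=0,1$ would give $p=-n,-1$.

If $d=1$ and $M=0$, then $\alpha$ is orthogonal to the isotropic vector $Z+\sigma$, so it is basic. Hence $\alpha^2>0$ in all remaining cases. Also $M'\ge0$ when $t\le3$, since $2M\ge d-1$ for $t=3$.

It remains to prove admissibility for $n\ge4$.

*Case $t\ge4$.* In four rows, every entry of $\alpha'$ is at most $n-1$. So $\alpha'$ is fundamental.

*Case $t\le3$, $d\ge6$.* We show that $\alpha'$ is reduced. Let the line $r'$ pass through blocks in two or three classes, $s$ of them outside $\{1,\dots,t\}$. Then $\sigma\cdot r'\le2(t+s)-4$.

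If $t=3$, then $\alpha\cdot r'\ge d-1+s$, which suffices. If $t=2$, then $\alpha\cdot r'\ge\alpha\cdot r\ge4$, which suffices for $s\le2$. For $s=3$ we have $\alpha\cdot r'\ge\alpha\cdot r+2$, unless $\kappa_1=\dots=\kappa_5=-1$. In that event $3z_i\le n+1$ for $i\le5$, so $\alpha\cdot r\ge(8n-4)/3>6$.

*Case $t\le3$, $d\le5$.* It suffices to show that every $w\alpha'$ has nonnegative entries and pairs nonnegatively with triples, for then a conjugate of minimal rank is reduced.

Write $\langle x,y\rangle=\frac12x\cdot y$. We need $\langle\alpha',v\rangle\ge0$ when $v$ is $W^+$-conjugate to $-\varepsilon_{ij}-\varepsilon_{i,-j}$, to $-\varepsilon_{i0}$, or to a triple. Here $\langle v,v\rangle=-\nu$ with $\nu\in\{1,\frac12\}$, and $\langle\alpha,v\rangle\ge0$. Suppose $\langle\alpha',v\rangle=-s\le-1$, and put $f=\langle\sigma,v\rangle=\langle\alpha,v\rangle+s$.

First suppose $\langle\alpha,v\rangle=0$. For the first two kinds of $v$, Lemma 3(b) gives $f=0$, which is absurd. For the third kind, Lemma 3(c) gives a triple orthogonal to $\alpha$. Its three classes have $\kappa_i\ge0$ by reducedness, so $t=3$ and $d=1$. Then $\sigma$ and $v$ have norm $-1$ in the negative definite space $\alpha^\perp$. So $f\ge1$ forces $v=-\sigma$, which is impossible as both have positive rank.

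Thus $f\ge s+1$. Put $c=\langle\alpha',\alpha'\rangle=2p'+M'\ge0$. The span of $\alpha',\sigma,v$ contains $\alpha$, so its Gram determinant is nonnegative. But that determinant is
$$\nu\big(d^2+c(4-t)\big)-cf^2-2dfs+(4-t)s^2\ \le\ d^2-4d+2-2c .$$
The right side is negative for $d\le3$. It is also negative for $d=4,5$, because $c\ge n(d-2)-2(d-1)\ge2d-6$. ∎

### Proof of Theorem 7

Use induction on $n$. We may assume that $\alpha$ is as in Lemma 8. Then $\alpha'$ has (G) or is exceptional.

Let $\beta'$ be a half of $\alpha'$, with $a'=u(\beta')$. For signs $\epsilon\in\{\pm1\}^t$ on the blocks of $r$, let $r_\epsilon$ be the line with $u(r_\epsilon)=\epsilon$. Put $s=\sum a'_b\epsilon_b$. Then $\beta=\beta'+r_\epsilon$ satisfies $\beta+\bar\beta=\alpha$, and
$$\beta'\cdot r_\epsilon=\tfrac12(d-s),\qquad h(\beta)=h(\beta')+\tfrac12(d+s).$$
In particular $s\equiv d\pmod2$. If $-d\le s\le d-2$, then $\beta$ is a half with $h(\beta)\ge h(\beta')$.

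The *alternating choice* lists the entries of $a'$ on these $t$ blocks in decreasing order and takes $\epsilon=(-,+,-,\dots)$. It gives $-\max a'_b\le s\le0$.

**Suppose $\alpha'$ has (G).** Take a half $\beta'$ provided by (G). If $a'=2e_b$ and $t=2$, take $b$ off the blocks of $r$.

If $d\ge2$, the alternating choice satisfies $-d\le s\le d-2$.

If $d=1$, the three entries have odd sum. For $(1,0,0)$, $(1,1,1)$, $(2,1,0)$, $(2,2,1)$ and $(3,2,0)$, the alternating choice gives $s=-1$. For $(3,1,1)$ take $\epsilon=(-,+,+)$. The only other possibility is $(3,0,0)$. Here reflect $\beta'$ in the two orthogonal lines $r_{+++}$ and $r_{-+-}$, obtaining
$$\beta=\beta'-r_{+++}+2r_{-+-}.$$
This is a half of $\alpha$ with entries $(0,1,3)$ up to sign, and $h(\beta)=h(\beta')$ by (3).

In every case $h(\beta)\ge1$, no entry of $a$ exceeds $3$, and at most one entry equals $3$. Moreover $\sum a_b\ge3$, except when $t=3$ and $a'$ is exactly $(1,1,1)$ on the blocks of $r$. In that case $a=2e_b$, and $b$ can be any of the three blocks, so (G) holds.

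If $\sum\lfloor a_b^2/4\rfloor>3$, lower entries equal to $2$ until the sum is $3$. The result still has $h\ge1$. Otherwise we could keep one entry $2$ and lower all the others to $0$ or $1$. That would give a half with $|a|^2\ge4$ and $h\le-2$, contrary to Proposition 5(b). So $\alpha$ has (G).

**Suppose $\alpha'$ is exceptional.** Take its half with $a'_b\le1$ and $h=0$. If $d\ge2$, the alternating choice has $s\in\{0,-1\}$, so $h(\beta)\ge1$. We finish as before.

If $d=1$, conjugate so that $\alpha'$ is reduced. Inspection shows that $\alpha'$ is positive on all triples. So by Lemma 3(c) we may conjugate further until $\sigma$ is a triple with $\alpha'\cdot\sigma=2$. There is none for $\mathrm E_1$. For $\mathrm E_2$ and $\mathrm E_3$ we obtain the two types in (6), which have (G). ∎

## 6. The three exceptions

The following is the usual Weil-type argument (compare [CB3]).

**Lemma 9.** *Suppose there is an orthogonal solution for generic eigenvalues. Then there is an orthogonal bundle $E$ on $\mathbb P^1$, with isotropic flags of the given type and a compatible logarithmic connection, such that:*

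*(a) every direct summand of the underlying quasi-parabolic vector bundle has symmetric multiplicities;*

*(b) for any numbers $\lambda_b$ there is a skew logarithmic Higgs field whose residues preserve the flags and act on the graded pieces by $\pm\lambda_b$ and $0$.*

*Proof.* Write $\xi_b=e^{2\pi i\mu_b}$ and take the logarithmic extension with exponents $\pm\mu_b,0$ [B, Theorem A]. A summand with multiplicities $x$ inherits a connection, so $\sum u_b(x)\mu_b\in\mathbb Z$. This gives (a).

By Serre duality, the obstruction in (b) is the functional $\theta\mapsto\sum_i\operatorname{tr}(\theta_i\lambda^{(i)})$ on flag-preserving skew endomorphisms of $E$. Here $\theta_i$ is the action on the graded pieces at the $i$-th point, and $\lambda^{(i)}$ is the prescribed action. The functional vanishes on nilpotent $\theta$. It vanishes on semisimple $\theta$ by (a), applied to the eigenbundles. ∎

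**Proposition 10.** *An exceptional type has no irreducible orthogonal solution for generic eigenvalues.*

*Proof.* **Reduction.** A Katz move is realised by two middle convolutions and some rank one twists. This gives an isomorphism between the spaces of irreducible $\mathrm{GL}$ solutions, and it preserves self-duality [DR, Theorem 5.14]; see also [S2]. For exceptional types, (F2) shows that the orthogonal locus has dimension $0$ and the symplectic locus has dimension $2M>0$. So orthogonal solutions go to orthogonal solutions, and it suffices to treat $\mathrm E_1,\mathrm E_2,\mathrm E_3$.

**Types $\mathrm E_1$ and $\mathrm E_2$.** Lift to $\mathrm{Spin}_6=\mathrm{SL}_4$. Each of the first three matrices has a three-dimensional eigenspace, so they have a common eigenvector $v$. Then $v\wedge\mathbb C^4\subset\Lambda^2\mathbb C^4$ is invariant.

**Type $\mathrm E_3$.** Restrict the root system to the support of $\alpha$. Let $\beta$ be the half with $a=(1,1,1,1,1)$, and take $\lambda$ generic subject to $\sum\lambda_b=0$. The additive notion of compatibility then agrees with that of Section 3. By Proposition 5(c), $\beta\in\Sigma$. So for $x\in\mathcal N$,
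$$0\le\beta\cdot x=\tfrac12\big(\alpha\cdot x-5c(x)\big).$$
This has two consequences.

(i) *If $x\in\mathcal N$ and $x+\bar x=\alpha$, then $x$ is $\beta$ or $\bar\beta$.* Indeed $\alpha\cdot x=5$ and $c(x)$ is odd, and the inequality applies to both $x$ and $\bar x$.

(ii) *$\beta$ has no splitting.* As $\beta^2=0$, each root in a decomposition of $\beta$ has $5c=\alpha\cdot x\ge0$. So one of them would be symmetric and orthogonal to $\alpha$. But one reflection takes $\alpha$ to the fundamental vector $(11,10),(7^3),(3^7)$, so the roots orthogonal to $\alpha$ form a system $A_9$. This contains the five orthogonal roots $\rho_b$, and no root of $A_9$ is orthogonal to all five.

Suppose there is a solution, and take $E$ and a Higgs field $\varphi$ from Lemma 9. Put the three points at $z=\infty,0,1$, and write $\det(\eta-\varphi)=s_1(z,\eta^2)$. By the additive form of (F1) there is also a rank $11$ Higgs field with multiplicities $\beta$. Let $g$ be its characteristic polynomial and put
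$$s_2(z,\eta^2)=-g(z,\eta)g(z,-\eta).$$
Both $s_1(z,0)$ and $s_2(z,0)$ are squares, the first because of the Pfaffian. We will show that $s_1$ factors in the same way as $s_2$. The method is the classical one for contact curves and theta characteristics (compare [Ha]).

*The surface.* Take the Hirzebruch surface $\mathbb F_2$, with fibre coordinate $y=\eta^2$, zero section $B$ and section at infinity $S$. Blow up the five points $y=\lambda_b^2$, with exceptional classes $E_b$. On each of the second and third fibres, blow up twice along $B$, with total exceptional classes $G_i,G_i'$. Call the result $T$.

The residues are semisimple, so $s_1$ and $s_2$ are sections of
$$C=11B-\sum m_bE_b-\sum z_i(G_i+G_i'),\qquad C^2=5.$$
Let $F_i$ and $\widetilde B$ be the strict transforms of the three fibres and of $B$, and put $N_i=G_i-G_i'$. The curves $S,F_i,N_i$ form a tree $D$, on whose components $C$ has degree zero. So $D$ is negative definite, and the monic sections $s_1,s_2$ vanish nowhere on it. The curve $\widetilde B$ meets $D$ in one point. Comparing classes gives
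$$\begin{aligned}
K_T+C&\sim\Phi:=9S+10F_1+6F_2+2F_3+3N_2+N_3,\\
-2K_T&\sim\widetilde B+\Delta,\qquad\Delta:=3S+2(F_1+F_2+F_3)+N_2+N_3 .
\end{aligned}$$

*The factorisation.* Let $\Gamma=\widetilde B+\Delta+\Phi\sim C-K_T$. The section $s_1s_2$ has a square root on $\widetilde B$. It also has the square root $s_1\sqrt{s_2/s_1}$ near the simply connected set $D$. Matching signs at the one common point gives a square root in $H^0(\Gamma,C)$. Since $H^1(K_T)=0$, it lifts to a section $s_{12}$ on $T$.

Now $s_1s_2-s_{12}^2$ vanishes on $\Gamma$, and $2C-\Gamma\sim\Phi$, which does not move. So this section is zero or has divisor $\Gamma+\Phi$. In either case
$$s_1s_2=s_{12}^2-yw^2,\qquad w=\text{const}\cdot z^7(z-1)^3 .$$
If $w\ne0$, then $y$ is a square modulo each irreducible factor of $s_1$. If $w=0$, each factor of odd multiplicity in $s_1$ has odd multiplicity in $s_2$, so $y$ is a square modulo that factor. In both cases
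$$s_1(z,\eta^2)=-g_1(z,\eta)g_1(z,-\eta)$$
for some monic $g_1$.

*The contradiction.* Let $W\subset E$ be a $\varphi$-invariant subbundle with characteristic polynomial $g_1$. The multiplicities of any invariant subquotient of $E$ lie in $\mathcal N$. Indeed its indecomposable quasi-parabolic summands give roots [CB4], and these are compatible by the residue theorem.

By (i) we may assume $W$ has multiplicities $\beta$. By (ii), $g_1$ is irreducible. It is therefore coprime to $g_1(z,-\eta)$, and $W$ is Lagrangian.

So $(E,\varphi)$ is an orthogonal extension of $W^\vee$ by $W$. It is classified by $\mathbb H^1$ of the $\Lambda^2W$ part of the parabolic deformation complex. The spectra are coprime, so $\mathbb H^0=\mathbb H^2=0$. The Euler characteristic is $-h(\beta)=0$, so the extension splits. Thus $W$ is a direct summand with nonsymmetric multiplicities, contradicting Lemma 9(a). ∎

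**Proof of Theorem A.** If 1 holds, then $2p=\dim H^1(\Lambda^2V)\ge0$ for an irreducible solution $V$. With Proposition 10 this gives 2.

If 2 holds, then $\alpha\in\Sigma$, and $M\ge0$ by (F2). So $\alpha$ is imaginary. All symmetric vectors are compatible, so $\alpha$ is nef by Lemma 1(b), and admissible by Lemma 2(b). An isotropic $\alpha=l\delta$ with $l>1$ is not in $\Sigma$. This gives 3.

If 3 holds, Theorem 7 gives a half with $h\ge1$ and $|a|^2\ge3$. Proposition 6 then gives 1. ∎

**Proof of Corollary C.** Choose the Higgs fields of Lemma 9(b) linearly in $\lambda$, and add them to the given connection. This gives a continuous family of logarithmic connections realising all exponents. For nonresonant exponents the monodromy lies in the classes $C_i$. The general case follows by taking a limit, since flag varieties are compact. ∎

## 7. Other directions

Theorem A does not treat nonsemisimple classes or the eigenvalue $-1$. Nor does it decide irreducibility for special eigenvalues. Also, when $z_i=0$ and all $m_{ij}$ are even, $C_i$ is a union of two $\mathrm{SO}_{2n}$-classes, and we have not determined which combinations of them occur. The spaces of [B] are available in all these cases, so the deformation of Section 4 may be useful for them too.

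## Appendix. Extra proofs

### Proof of Lemma 4

Here $y\cdot Z=4$. By Lemma 2(b) we may assume $y\cdot r\ge0$ for $t(r)\ne1$. Suppose the minimum of $y\cdot r$ were $-e<0$, attained through a block of the first class. Then (2) would give
$$0=y^2\ge-e\operatorname{rk}y+e\sum_{i>1}(\operatorname{rk}y-y_{i0})\ge e\,(y\cdot Z)>0 .$$
So $y$ is fundamental, and is a multiple of an affine null root. The symmetric ones with $y\cdot Z=4$ are, up to trivial classes,
$$(1),(1),(1),(1);\qquad(2),(1,1),(1,1);\qquad(3),(2;1),(1,1,1).$$
The corresponding conjugate of $\alpha$ is still nonnegative. The number $\frac12\alpha\cdot y=1$ equals, respectively,
$$\begin{gathered}
\textstyle\sum_{i\le4}(n-m_{i1}),\\
2(n-m_{11})+(n-m_{21}-m_{22})+(n-m_{31}-m_{32}),\\
3(n-m_{11})+2(n-z_2-m_{21})+(n-m_{31}-m_{32}-m_{33}),
\end{gathered}$$
plus at least $2$ for each further nontrivial class. So there is no further class. The sum of the dimensions of the centralisers is then at least, respectively,
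$$\begin{gathered}
3n^2+(n-1)^2+1,\qquad n^2+\tfrac{n^2}2+\tfrac{(n-1)^2}2+1,\\
n^2+\Big(n^2-\tfrac{(2n+1)^2}{12}\Big)+\tfrac{(n-1)^2}3+1 .
\end{gathered}$$
The first exceeds $2n(2n-1)$ and the other two exceed $n(2n-1)$. Hence $p<0$, a contradiction. ∎

### The case $d=2$, $p=0$ of Lemma 8

Recall that $n\ge3$. All terms of (7) or (8) vanish.

**Formula (7).** For $i\le t$ we have $z_i=0$, and all nonempty blocks have the same size $m_i$, which divides $n$. For $i>t$ all nonempty blocks have size $2z_i-1$. So $R_i:=2(n-z_i)\ge(4n-2)/3$. The condition $d=2$ reads
$$\sum_{i\le t}(2n-m_i)+\sum_{i>t}R_i=4n+t-2 .$$

- **$t=2$.** Here $\sum R_i=m_1+m_2\le2n$, so $k=3$. Write $n=z+s(2z-1)$, where $z=z_3$. If $m_1,m_2\le n/2$, then $n\le2z$, forcing $n=2$. So $m_1=n$, and $m_2=n-2z$ divides $n$. Thus $n\le4z$, which leaves $(z,n)=(1,3),(1,4),(2,5),(2,8),(3,8)$.
- **$t=k=3$.** Here $\sum m_i=2n-1$. The solutions are $(m_i)=(3,1,1),(4,2,1),(6,3,2)$.
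- **$t=3<k$.** Here $\sum R_i=\sum m_i-2n+1$. The bound on $R_i$ forces $k=4$ and all $m_i=n$. Then $2z_4=n-1$, and $n-2$ divides $(n+1)/2$. So $n=3$ or $5$.
- **$t=4$.** Here $\sum(n-m_i)+\sum R_i=2$. So $k=4$ and $(m_i)=(3,3,3,1)$ or $(4,4,4,2)$.
- **$t\ge5$.** Here $(t-4)n\le t-2$. So there are five classes $(3)$.

**Formula (8).** Here $z_1=0$, and the nonempty blocks of the first class have size $m=2M+e$, which divides $n$. For $i\ge2$ there are $s_i\ge1$ blocks of size $b_i=2z_i-e$. Also $M=0$ or $e=1$. Putting $w=2n-e$, we have $w=(2s_i+1)b_i$ and
$$\sum_{i\ge2}\frac{2s_i}{2s_i+1}=1+\frac mw .$$

If $M=0$, the right side is $2s/(2s-1)$, where $s=n/m$. So $s=1$ or $2$, and all $s_i=1$. These are the first two isotropic series.

If $e=1$, then $k=3$ and $b_2+b_3=w-m$, with $b_i\le w/3$. This forces $m=n$ and $b_2+b_3=(w-1)/2$. If $b_2=w/3$, then $b_3=(w-3)/6$ divides $3$, so $n=5$ or $11$. If both $b_i\le w/5$, then $n=3$.

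Every type found is basic. ∎
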